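\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\LARGE\textbf{Global action-angle variables for the Camassa-Holm equation without a sign condition\\}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The action-angle variables of the Camassa-Holm equation with linear dispersion are extended to momenta of arbitrary sign and to solutions that break. They map a phase space containing all Schwartz data bijectively onto an explicit set, on which the conservative flow is linear for all times. Infinitely many eigenvalues with arbitrary norming constants are allowed.
\end{abstract}

\section{Introduction}

We study the Camassa-Holm equation (CH)
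\begin{equation}\label{CH}
u_t-u_{xxt}+2\omega u_x+3uu_x-2u_xu_{xx}-uu_{xxx}=0
\end{equation}
on the line, with $\omega>0$. It is a bi-Hamiltonian equation \cite{FF} and a model of shallow water waves \cite{CH}. With $m=u-u_{xx}$ and $q=m+\omega$ it reads $m_t=\{m,H_1\}$, where $H_1=\frac12\int mu\,dx$ and
\begin{equation}\label{PB}
\{A,B\}=-\int q\Big(\frac{\delta A}{\delta m}\partial\frac{\delta B}{\delta m}-\frac{\delta B}{\delta m}\partial\frac{\delta A}{\delta m}\Big)dx .
\end{equation}
Its spectral problem is
\begin{equation}\label{SP}
f_{xx}=\big(\tfrac14+\lambda q\big)f,\qquad \lambda=-\frac{k^2+1/4}{\omega}.
\end{equation}
For Schwartz $m$ with $q>0$, Constantin and Ivanov \cite{CI} obtained the action-angle variables
\begin{equation}\label{AA}
\rho(k)=-\frac{2k\ln|a(k)|}{\pi\omega\lambda^2},\quad \phi(k)=\arg b(k),\quad \rho_n=\frac1{\lambda(i\kappa_n)},\quad \phi_n=-\ln|b_n|
\end{equation}
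from the scattering data defined below. They left aside the case where $q$ changes sign. There the discrete spectrum is infinite \cite{C01} and waves can break.

Inverse scattering for $q>0$ is developed in \cite{C01,CGI}. For sign-changing $q$, Kaup \cite{K} studied the evolution of the scattering coefficients, and Bennewitz, Brown and Weikard \cite{BBW} proved a uniqueness theorem for integrable $m$ under a moment condition. These papers do not determine which data occur. Reflectionless solutions with finitely many cusps are constructed in \cite{ILO}. Inverse theorems that include existence are known for $\omega=0$ with discrete spectrum \cite{E17,E19}, and for step-like profiles \cite{EK24,EK25}. Eckhardt and Kostenko note in \cite{EK24,EK25} that their methods do not cover a nonzero background at both ends. After a Galilean transformation, that is the case $\omega>0$ treated here.

We use the variables of conservative solutions \cite{BC,HR}. A \emph{pair} $(u,\upsilon)$ consists of a real $u\in H^1_{loc}(\R)$ and a locally finite measure $\upsilon\ge0$. We put
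\[
\mu=u_x^2dx+\upsilon,\qquad H_1=\tfrac12\Big(\int u^2dx+\mu(\R)\Big),\qquad v=u+\omega,\qquad z=-\lambda ,
\]
and call $H_1$ the energy. As in \cite{E17,EK16}, (\ref{SP}) is replaced by $-f_{xx}+\frac14f=zqf+z^2\upsilon f$. This means that $f$ and its left-continuous quasi-derivative $g=f^{[1]}$ solve
\begin{equation}\label{sys}
df=(g+zu_xf)\,dx,\qquad dg=\big[(\tfrac14-zv)f-zu_xg\big]dx-z^2f\,d\mu .
\end{equation}
The Wronskian $W(f_1,f_2)=f_1g_2-f_2g_1$ is constant. The half plane $\Im k>0$ corresponds to $z\notin[\frac1{4\omega},\infty)$, and $k=i/2$ corresponds to $z=0$.

By \emph{data} $\mathcal S$ we mean a continuous function $b:(0,\infty)\to\mathbb C$, at most countably many distinct numbers $\kappa_n\in(0,\infty)\setminus\{\frac12\}$, and real numbers $\phi_n$. A pair of finite energy \emph{has the scattering data} $\mathcal S$ if (\ref{sys}) has solutions $\varphi,\psi$, holomorphic in $\Im k>0$, with the following properties.
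\begin{itemize}
\item[(J)] $\varphi e^{ikx}\to1$ as $x\to-\infty$ and $\psi e^{-ikx}\to1$ as $x\to\infty$, locally uniformly in $k$.
\item[(S1)] The zeros of $a=W(\varphi,\psi)/2ik$ are simple and are the points $i\kappa_n$. There $\varphi=b_n\psi$ with $|b_n|=e^{-\phi_n}$.
\item[(S2)] For almost every $k>0$ the solutions have nontangential limits, and $\varphi=a\bar\psi+b\psi$, $|a|^2=1+|b|^2$.
\end{itemize}
Our $\psi$ is the $\bar\psi$ of \cite{CI}. Prescribing $\mathcal S$ is the same as prescribing the variables (\ref{AA}), with $\phi(k)$ undefined where $\rho(k)=0$.

Let $Z$ be a sequence in $(0,\infty)\setminus\{\frac12\}$ and let $h$ be a real even function. Put
\[
\|Z,h\|_d=\sum_{\eta\in Z}(1+\eta)^{-d}+\int_0^\infty\frac{|h(p)|\,dp}{(1+p)^{d+1}} .
\]
If $\|Z,h\|_3<\infty$, we define the \emph{canonical function}
\begin{equation}\label{N}
N[Z,h](k)=\prod_{\eta\in Z}\Pi_\eta(k)\,\exp\Big(\frac{2k(k^2+\frac14)}{\pi i}\int_0^\infty\frac{h(p)\,dp}{(p^2-k^2)(p^2+\frac14)}\Big),
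\end{equation}
\[
\Pi_\eta(k)=\operatorname{sgn}(2\eta-1)\,\frac{\eta+ik}{\eta-ik}\,\Big|\frac{2\eta-1}{2\eta+1}\Big|^{2ik}.
\]
The product converges because $\ln\Pi_\eta=O((1+|k|)^3\eta^{-3})$ for $\eta\ge2\max(1,|k|)$. The function $N[Z,h]$ has zeros $iZ$ and boundary modulus $e^h$. It is real for imaginary $k$ and equals $1$ at $i/2$.

Set $h_a(k)=\frac12\ln(1+|b(|k|)|^2)$. Throughout the paper we consider data with
\begin{equation}\label{E3}
\|\{\kappa_n\},h_a\|_3<\infty .
\end{equation}
Such data are called \emph{admissible} if, with $a=N[\{\kappa_n\},h_a]$,
\begin{equation}\label{adm}
\int_0^\infty|\rho(k)|\,dk+\sum_n|\rho_n|<\infty,\qquad ka\ \text{ and }\ a+b\ \text{ are bounded near }k=0 .
\end{equation}
The first condition in (\ref{adm}) is equivalent to $\|\{\kappa_n\},h_a\|_2<\infty$. The angles $\phi_n$ are unrestricted. Away from $k=0$, the angle $\phi(k)$ is restricted only by the continuity of $b$.

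\begin{theorem}
\begin{enumerate}
\item[(i)] All data satisfying (\ref{E3}) are the scattering data of a pair of finite energy. For each such pair $a=N[\{\kappa_n\},h_a]$, the improper integral $H_0=\int u\,dx$ exists, and
\begin{align}
H_0&=2\omega\sum_n\Big(\ln\Big|\frac{1+2\kappa_n}{1-2\kappa_n}\Big|+\frac{4\kappa_n}{1-4\kappa_n^2}\Big)+\int_0^\infty\frac{\rho(k)}{2k}\,dk,\label{H0}\\
H_1&=\omega^2\sum_n\Big(\ln\Big|\frac{1-2\kappa_n}{1+2\kappa_n}\Big|+\frac{4\kappa_n(1+4\kappa_n^2)}{(1-4\kappa_n^2)^2}\Big)+\int_0^\infty\frac{k\rho(k)}{\lambda}\,dk.\label{H1}
\end{align}
\item[(ii)] For admissible data the pair is unique and $\upsilon$ is singular. Thus (\ref{AA}) is a bijection from the set $\mathcal P$ of these pairs onto the set of admissible data.
\item[(iii)] $\mathcal P$ contains $(u,0)$, $u=\frac12e^{-|\cdot|}*m$, for every real measure $m$ with $\int(1+x^2)\,d|m|<\infty$.
\item[(iv)] The conservative CH flow preserves $\mathcal P$. For all $t\in\R$ the actions are constant, and
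\begin{equation}\label{flow}
\phi(k,t)=\phi(k,0)+\frac{kt}{\lambda},\qquad \phi_n(t)=\phi_n(0)-\frac{4\omega\kappa_nt}{1-4\kappa_n^2}.
\end{equation}
\item[(v)] At every real Schwartz $m$, whatever the sign of $q$,
\begin{equation}\label{can}
\{\phi(k_1),\rho(k_2)\}=\delta(k_1-k_2),\qquad\{\phi_n,\rho_l\}=\delta_{nl},
\end{equation}
and all other brackets of the variables (\ref{AA}) vanish. The continuous variables are tested with functions in $C_c^\infty(0,\infty)$, supported where $b\neq0$ in the case of $\phi$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are the main results. Condition (\ref{E3}) says exactly that the $\kappa_n$ do not accumulate at $0$ and that the right sides of (\ref{H0}), (\ref{H1}) converge absolutely. For smooth $q>0$, formulas (\ref{H0})--(\ref{can}) are those of \cite{CI}. Half-line trace formulas for pairs are in \cite{EK24}.

Several ideas come from earlier work. Recovering the Jost solutions from their coupling relations and a Herglotz property goes back to \cite{ET,E19}, where the spectrum is discrete. The quadratic form (\ref{Q}) is the one used for Jacobi matrices in \cite{VY}. A link between CH and Jacobi matrices appears in \cite{BSS}. De Branges' lemma, which we use for uniqueness, is an established tool in left-definite inverse problems, cf.\ \cite{BBW}.

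Section 2 gives a priori bounds and the conservation laws. Existence and uniqueness are proved in Sections 3 and 4, the time evolution is found in Section 5, and (iii), (v) are proved in Section 6.

\section{Jost solutions and conservation laws}

We start with the canonical functions. Call $Z$ \emph{dominated} by $\{\kappa_n\}$ if the following holds on each side of $\frac12$, with points counted away from $\frac12$: whenever $Z$ has a $j$-th point, so does $\{\kappa_n\}$, and the point of $Z$ is at least as far from $\frac12$. Call a family of canonical functions \emph{compact} if all its $Z$ are dominated by one sequence with $\sum(1+\kappa_n)^{-3}<\infty$, and its functions $h$ are uniformly integrable with respect to $(1+p)^{-4}dp$.

\begin{lemma}\label{L1}
\begin{enumerate}
\item[(a)] $\ln|N(\cdot+i\varepsilon)|\to h$ in $L^1_{loc}(\R)$ as $\varepsilon\downarrow0$. Let $f$ be a finite product of canonical functions, their reciprocals, powers of $k$ and factors $e^{ick}$, $c\in\R$. If its boundary values are in $L^\beta_{loc}$ on an open interval, $\beta\in\{1,2\}$, they are attained there in $L^\beta_{loc}$.
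\item[(b)] Every sequence in a compact family has a subsequence converging locally uniformly to a canonical function $N[Z,h]$, where $h$ is the weak $L^1_{loc}$ limit of the functions $h$. If the $e^h$ are bounded in $L^2_{loc}(0,\infty)$, so are the $N(\cdot+i\varepsilon)$, uniformly for $\varepsilon\le1$.
\item[(c)] If $\|Z,h\|_d<\infty$, $d\in\{2,3\}$, then the area mean of $|\ln|N||$ over $r<|k|<2r$, $\Im k>0$, is $o(r^d)$.
\item[(d)] Let $f_l$ be holomorphic in the first quadrant and attain boundary values in $L^1_{loc}(0,\infty)$. Suppose that $f_l(\cdot+i\varepsilon)$ is bounded in that space, uniformly in $l$ and $\varepsilon\le1$. If $f_l\to0$ locally uniformly, then $\int\theta f_l\,dp\to0$ for every $\theta\in C_c(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a half disc $|k|<r$, the function $N$ is a product of three factors. The first is a finite Blaschke product. The second is the outer function with logarithmic modulus $h1_{(-2r,2r)}$. The third is holomorphic and zero-free in the whole disc and unimodular on its diameter; it is bounded uniformly over a compact family. This gives the first claim of (a). For intervals $I\Subset I'$, Jensen's inequality gives
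\[
|f(p+i\varepsilon)|^\beta\le C\big(1+P_\varepsilon[|f|^\beta1_{I'}](p)\big),\qquad p\in I,
\]
where $P_\varepsilon$ is the Poisson integral and $p+i\varepsilon$ stays away from the poles of $f$. The rest of (a) and the $L^2$ bound in (b) follow.

For the convergence in (b), apply the Dunford-Pettis theorem to the functions $h$ and a diagonal argument to the zeros. We have $\Pi_\eta\to1$ as $\eta\to0$ or $\infty$, and domination makes the tails of the products uniformly close to $1$.

In (c), the mean of $|p^2-k^2|^{-1}$ is at most $C(r^2+p^2)^{-1}$. The mean of $|\ln|N||$ is therefore bounded by a multiple of
\[
r+\sum_{\eta\ge1}\min\Big(\frac r\eta,\frac{r^3}{\eta^3}\Big)+\int_0^\infty\frac{r^3|h(p)|\,dp}{(r^2+p^2)(1+p^2)} .
\]
This is $o(r^d)$ by dominated convergence.

In (d) we may take $\theta$ smooth. The Cauchy-Riemann equations give
\[
\int\theta f_l\,dp=\int_0^1\!\!\int\big(\theta(p)+i(1-\varepsilon)\theta'(p)\big)f_l(p+i\varepsilon)\,dp\,d\varepsilon\to0. \qedhere
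\]
\end{proof}

We need three facts about (\ref{sys}). First, with $V=v+u_x$ and $w=(g+\frac12f)/z-vf$, the system becomes
\begin{equation}\label{lin}
df=\big[-\tfrac12f+z(w+Vf)\big]dx,\qquad dw=\big[\tfrac12w-zV(w+Vf)\big]dx-zf\,d\upsilon .
\end{equation}
This is linear in $z$. So the transfer matrix $T(x,y;z)$ of (\ref{sys}) from $y$ to $x$ is real entire of exponential type in $z$. Second,
\begin{equation}\label{mon}
d\,\Im\frac{(g\pm\frac12f)\bar f}{z}=-\Im z\,\Big(\frac{|f_x\pm\frac12f|^2}{|z|^2}dx+|f|^2d\upsilon\Big).
\end{equation}
Third, there are $C,\delta>0$, depending only on bounds for $|z|$ and $H_1$, such that
\begin{equation}\label{loc}
\sup_{[x,x+\delta]}|g|\le C\sup_{[x,x+\delta]}|f| .
\end{equation}
Indeed, on this interval $|\int g\,dx|\le C\sup|f|$, and the variation of $g$ is at most $C\sup|f|+|z|(2H_1\delta)^{1/2}\sup|g|$.

Condition (J) is hard to carry through limits, so we replace it by a condition at finite $x$. Put
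\[
M_+(x,z)=\frac1z\Big(\frac12+\frac{\psi^{[1]}}\psi\Big),\qquad M_-(x,z)=\frac1z\Big(\frac12-\frac{\varphi^{[1]}}\varphi\Big).
\]
A \emph{frame} with data $\mathcal S$ is a pair, possibly of infinite energy, together with holomorphic solutions $\varphi,\psi$ which are real for imaginary $k$ and satisfy (S1), (S2) and
\begin{itemize}
\item[(F)] $\varphi(x,i/2)=e^{x/2}$, $\psi(x,i/2)=e^{-x/2}$, and $M_\pm(x,\cdot)$ are Herglotz functions with $M_\pm(x,0)=v(x)$, for all $x$.
\end{itemize}
For the zero pair, $M_\pm=M_0:=(\frac12+ik)/z=\omega+\omega^2z+\cdots$, and $M_0-zM_0^2=\omega$. In general
\begin{equation}\label{ric}
dM_+=\big[M_+-v+u_x-2zu_xM_+-zM_+^2\big]dx-z\,d\mu,
\end{equation}
\begin{equation}\label{logd}
\partial_x\ln(\psi e^{-ikx})=z(M_+-M_0+u_x).
\end{equation}
The equations for $M_-$ and $\varphi$ follow by reflection. At $z=0$ they give
\begin{equation}\label{z0}
M_\pm(x,0)=v(x)+C_\pm e^{\pm x}.
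\end{equation}

In a frame consider
\[
G=\frac{i\varphi\psi}{2ka}=\frac1{1-z(M_++M_-)} .
\]
The function $zG$ is Herglotz. As a function of $1/z$ it is holomorphic off the compact set $\Sigma=[0,4\omega]\cup\{1/z(i\kappa_n)\}$. Fix $\Lambda$ with $\Sigma\subset[-\Lambda,\Lambda]$. The Herglotz representation gives
\begin{equation}\label{rep}
G=\int\frac{d\sigma(s)}{1-zs},\qquad M_\pm=v+z\int\frac{d\tau_\pm(s)}{1-zs},
\end{equation}
with measures depending on $x$. Here $\sigma$ is a probability measure on $\Sigma$ with mean $2v$. The measures $\tau_\pm\ge0$ are supported in $[-\Lambda,\Lambda]$, and their total masses add up to the variance of $\sigma$, which is at most $\Lambda^2$.

By (S2), for $k>0$ we have $W(\bar\psi,\psi)=W(\varphi,\bar\varphi)=2ik$ and $\psi=a\bar\varphi-\bar b\varphi$. Hence $\Im G=Q/2k$, where
\begin{equation}\label{Q}
Q=|\psi|^2+\Re\frac{b\psi^2}a=|\varphi|^2-\Re\frac{\bar b\varphi^2}a=\frac{|\varphi|^2+|\psi|^2}{2|a|^2},
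\end{equation}
and $\Im M_+=k/(z|\psi|^2)$, $\Im M_-=k/(z|\varphi|^2)$. With $s=1/z(k)$, the absolutely continuous parts are thus
\begin{equation}\label{dens}
d\sigma_{ac}=\frac{Q\,dk}{\pi(k^2+\frac14)},\qquad d\tau_{+,ac}=\frac{2\omega^2k^2\,dk}{\pi(k^2+\frac14)^3|\psi|^2},
\end{equation}
and likewise for $\tau_-$ with $\varphi$ in place of $\psi$.

\begin{lemma}\label{L2}
In a frame there are canonical functions $N_x^+$, $N_x^-$ with the zeros and boundary moduli of $\psi(x,\cdot)$, $\varphi(x,\cdot)$. They form a compact family. This remains true if the frame varies, provided that the $\kappa_n$ are drawn from a fixed sequence and $h_a$ has a fixed majorant, which together satisfy (\ref{E3}).
\end{lemma}

\begin{proof}
Neither solution is trivial at any $k$. Otherwise both would be, by (S1), and $a$ would have a double zero. So the zeros of $\psi(x,\cdot)$ are poles of $M_+$. They are therefore simple, correspond to real $z$, and are zeros of $G$. The function $\int(s'-s)^{-1}d\sigma(s)$ has no real zeros outside the convex hull of $\operatorname{supp}\sigma$, and any two of its real zeros are separated by a point of $\Sigma$. This proves domination.

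Let $X=|\psi/a|^2+k^2(k^2+\frac14)^{-2}|\psi|^{-2}$. By (\ref{Q}) and (\ref{dens}),
\begin{equation}\label{mod}
\int_0^\infty\frac{X\,dk}{k^2+\frac14}\le2\pi+\frac{\pi\Lambda^2}{2\omega^2},\qquad
\big|\ln|\psi|\big|\le h_a+\ln\frac{k^2+\frac14}k+\frac12\ln(1+X).
\end{equation}
The last term is bounded in $L^2((1+k)^{-4}dk)$, which gives uniform integrability. The same proof applies to $\varphi$.
\end{proof}

Since $b$ is continuous, (\ref{mod}) also bounds the boundary values of $N_x^\pm$ in $L^2_{loc}(0,\infty)$, uniformly in $x$.

\begin{lemma}\label{L3}
In a frame, $\Theta_+=\psi e^{-ikx}/N_x^+$ and $\Theta_-=\varphi e^{ikx}/N_x^-$ do not depend on $x$.
\end{lemma}

\begin{proof}
Fix $x,y$ and put $D=\ln|\Theta_+(x,\cdot)/\Theta_+(y,\cdot)|$. This function is harmonic and even in $\Re k$. It vanishes at $i/2$ and has boundary value $0$ almost everywhere. We have
\[
\psi(x)/\psi(y)=T_{11}+T_{12}\,\big(zM_+(y,z)-\tfrac12\big),
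\]
and the same formula holds with $x,y$ exchanged. Hence
\[
|D|\le C(1+|k|^2)+\sum_{x'=x,y}\big(\ln^+|M_+(x',z)|+|\ln|N^+_{x'}||\big).
\]
By (\ref{rep}), near a bounded real interval $kM_+$ is a polynomial times the Cauchy integral of a finite measure, plus a holomorphic function. By Kolmogorov's theorem, $|kM_+|^{1/2}$ is locally bounded in $L^1$ on the lines $\Im k=\varepsilon$ as $\varepsilon\downarrow0$. Together with Lemma \ref{L1}(a), this makes $D(\cdot+i\varepsilon)$ locally uniformly integrable. Thus $D(\cdot+i\varepsilon)\to0$ in $L^1_{loc}$, and $D$ extends harmonically to the plane by odd reflection.

By (\ref{rep}), $|M_+|\le\Lambda+\Lambda^2|z|^2/|\Im z|$. With Lemma \ref{L1}(c), the means of $|D|$ over $r<|k|<2r$ are $o(r^3)$. So $D$ is a harmonic polynomial of degree at most two. Its symmetries leave only $D=c\Im k$, and $D(i/2)=0$ gives $c=0$. Since $\Theta_+(x,i/2)=1$, the claim follows. The case of $\Theta_-$ is the same.
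\end{proof}

Call a frame \emph{canonical} if $\Theta_\pm=1$. The next two lemmas show that this is equivalent to finite energy together with (J).

\begin{lemma}\label{L4}
A pair of finite energy with scattering data $\mathcal S$ is a canonical frame.
\end{lemma}

\begin{proof}
By (\ref{loc}), $\psi^{[1]}$ decays exponentially at $+\infty$, and $\varphi^{[1]}$ does so at $-\infty$. Taking Wronskians shows that (J) determines $\varphi$ and $\psi$. They are therefore real for imaginary $k$ and have the required values at $i/2$. Integrating (\ref{mon}) over half lines shows that $M_\pm$ are Herglotz. Now integrate (\ref{logd}) over $[x,x+1]$, differentiate at $z=0$ and let $x\to\infty$. By (J) this forces $C_+=0$ in (\ref{z0}). Similarly $C_-=0$, so (F) holds.

By (J), $N_x^+\to1/\Theta_+$ as $x\to\infty$, so $1/\Theta_+$ is canonical by Lemma \ref{L1}(b). It has no zeros and its boundary modulus is $1$, so it equals $1$. Likewise $\Theta_-=1$.
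\end{proof}

\begin{lemma}\label{L5}
A canonical frame has finite energy and satisfies $a=N[\{\kappa_n\},h_a]$, (\ref{H0}) and (\ref{H1}). Locally uniformly in $\Im k>0$,
\begin{equation}\label{asy}
\begin{aligned}
(\psi,\psi^{[1]})e^{-ikx}&\to(1,ik), &(\varphi,\varphi^{[1]})e^{ikx}&\to a\,(1,-ik) &&(x\to\infty),\\
(\psi,\psi^{[1]})e^{-ikx}&\to a\,(1,ik), &(\varphi,\varphi^{[1]})e^{ikx}&\to(1,-ik) &&(x\to-\infty).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Write $M_+=v+\gamma z+O(z^2)$. By (\ref{rep}), $v$ and $\gamma$ are bounded. By (\ref{ric}), $d\gamma=(\gamma-2u_xv-v^2)dx-d\mu$. Integrating (\ref{logd}) gives, for $x<y$,
\begin{equation}\label{step}
\ln\frac{N_y^+}{N_x^+}=z\Big(\int_x^yu+[u]_x^y\Big)+z^2\Big(\int_x^y(u^2+2\omega u)+\mu([x,y))+[\gamma+v^2]_x^y\Big)+O(z^3).
\end{equation}
The $N_x^+$ form a compact family without zeros in $|z|<1/\Lambda$. So both coefficients are bounded uniformly in $x,y$. The first bounds $\int_x^yu$, and the second then gives $H_1<\infty$.

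For small $|z|$, the bounded function $\Delta=M_+-M_0$ solves
\[
d\Delta=\big(1-z(M_++M_0)\big)\Delta\,dx+d\epsilon,\qquad d\epsilon=(u_x-u-2zu_xM_+)dx-z\,d\mu,
\]
and the coefficient of $\Delta$ has real part at least $\frac12$. Hence
\[
|\Delta(x)|\le\int_{[x,\infty)}e^{(x-y)/2}\,d|\epsilon|(y)\to0,\qquad|x|\to\infty .
\]
Similarly $M_-\to M_0$, and so $G\to i/2k$. The moments of $\sigma$ and $\tau_\pm$ therefore converge to those of the zero pair, and the measures converge weakly. By (\ref{dens}), for $0\le\theta\in C_c(0,\infty)$,
\begin{equation}\label{ls}
\limsup_{|x|\to\infty}\int\theta F\,dk\le\int\theta\,dk\qquad\text{for }F=Q,\ |\psi|^{-2},\ |\varphi|^{-2}.
\end{equation}

Take $x_l\to\infty$ such that $N^\pm_{x_l}$ converge to canonical functions $N^\pm$. From $G\to i/2k$ we get $N^+N^-=a$. Thus $a$ is canonical, and $a=N[\{\kappa_n\},h_a]$. Since $h_a\ge0$, the function $1/a$ is bounded near compact subsets of $(0,\infty)$.

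Lemma \ref{L1}(d) now applies to $\psi^2/a=e^{2ikx_l}(N^+_{x_l})^2/a$, with the test function $\theta b$. By (\ref{Q}), the inequality (\ref{ls}) then holds along $x_l$ for $F=|\psi|^2$ as well. Since $\pm2\ln|\psi|\le|\psi|^{\pm2}-1$, the weak limit of $\ln|\psi|$ is zero. So $N^+$ has boundary modulus $1$.

By (S1), $N_x^-(i\kappa_n)=b_ne^{-2\kappa_nx}N_x^+(i\kappa_n)\to0$. All zeros of $a$ thus belong to $N^-$. They are simple, so $N^+$ has no zeros. We conclude that $N^+=1$ and $N^-=a$, for every such sequence $x_l$. At $-\infty$ the same argument works with the second expression in (\ref{Q}). The limits of the quasi-derivatives follow from $M_\pm\to M_0$, (\ref{loc}) and Vitali's theorem. This proves (\ref{asy}).

Letting $x\to-\infty$ and $y\to\infty$ in (\ref{step}), we find that $H_0$ exists and
\[
\ln a=-H_0z-2(H_1+\omega H_0)z^2+O(z^3).
\]
Now expand (\ref{N}) with $k=i(\frac12-\omega z-\omega^2z^2+\cdots)$. The integral contributes
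\[
\frac{\omega z}\pi\int_0^\infty\frac{h_a\,dp}{(p^2+\frac14)^2}+\frac{\omega^2z^2}\pi\int_0^\infty\Big(\frac1{(p^2+\frac14)^3}-\frac2{(p^2+\frac14)^2}\Big)h_a\,dp .
\]
Each $\ln\Pi_\kappa$ contributes
\[
-2(\omega z+\omega^2z^2)\Big(\ln\Big|\frac{1+2\kappa}{1-2\kappa}\Big|+\frac{4\kappa}{1-4\kappa^2}\Big)-\frac{16\kappa\,\omega^2z^2}{(1-4\kappa^2)^2}.
\]
Comparing coefficients gives (\ref{H0}) and (\ref{H1}).
\end{proof}

\section{Reconstruction from the scattering data}

By Lemmas \ref{L4} and \ref{L5}, part (i) will follow once we construct a canonical frame for the given data. We first do this when $b\in C_c^\infty(0,\infty)$ and there are finitely many $\kappa_n$. Put
\[
\zeta=\frac{1+2ik}{1-2ik},\qquad\text{so that}\qquad\zeta+\zeta^{-1}=\frac1{\omega z}-2,\qquad\zeta-\zeta^{-1}=\frac{2ik}{\omega z}.
\]
We use two known inverse theorems.

\medskip
\noindent\emph{Jacobi matrices} (Guseinov; see \cite[Chapter 10]{T}). Let $\mathcal R$ be smooth on $|\zeta|=1$ and vanish near $\pm1$, with $|\mathcal R|<1$ and $\mathcal R(\bar\zeta)=\overline{\mathcal R(\zeta)}$. Let finitely many distinct $\zeta_n\in(-1,1)\setminus\{0\}$ and $c_n>0$ be given. Let $a_0$ be the Blaschke product with zeros $\zeta_n$ times the outer function of modulus $(1-|\mathcal R|^2)^{-1/2}$, normalized by $a_0|_{\zeta=0}>0$. Then there is an equation
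\[
A_jf_{j+1}+B_jf_j+A_{j-1}f_{j-1}=(\zeta+\zeta^{-1})f_j,\qquad\sum_{j\in\mathbb Z}|j|\big(|A_j-1|+|B_j|\big)<\infty,
\]
with $A_j>0$, $B_j\in\R$, whose Jost solutions $f_j^\pm\sim\zeta^{\pm j}$ ($j\to\pm\infty$) satisfy
\[
A_0(f_0^-f_1^+-f_1^-f_0^+)=(\zeta-\zeta^{-1})a_0,\qquad f^-=a_0(\overline{f^+}+\mathcal Rf^+)\quad(|\zeta|=1),
\]
and $f^-=\pm c_nf^+$ at $\zeta_n$. Prescribing $c_n$ is equivalent to prescribing the usual norming constant. The functions $\zeta^{\mp j}f_j^\pm$ are holomorphic in the disc and positive at $\zeta=0$, where $f_0^+f_0^-=a_0$. The functions $f_0^\pm$ are finite Blaschke products times outer functions, see \cite{KS}. The quotients $f^\pm_{\pm1}/f_0^\pm$ are, up to constant factors, the Weyl functions of the two half-line matrices. They are Herglotz in $z$, with no linear term because $-2$ is not an eigenvalue.

\medskip
\noindent\emph{Indefinite strings} \cite[Sections 5, 6]{EK16}. Every Herglotz function that is holomorphic at $0$ is the Weyl function of a string $-p''=z\mathsf w'p+z^2\tilde\upsilon p$ on $[0,\infty)$, with real $\mathsf w\in L^2_{loc}$ and $\tilde\upsilon\ge0$. Its linear term is $\tilde\upsilon(\{0\})z$.

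The substitution $p=e^{(x-x_0)/2}f$, $\mathsf w=-e^{x_0-x}V$, $d\tilde\upsilon=e^{x_0-x}d\upsilon$, with string coordinate $e^{x-x_0}-1$, turns the string into (\ref{lin}) on $[x_0,\infty)$. The Weyl function becomes $(w/f)(x_0)$, and $v$ is recovered from $v+v_x=V$ and any chosen $v(x_0)$. So every Herglotz $M_+(x_0,\cdot)$ holomorphic at $0$ is realized by a pair on $[x_0,\infty)$ with prescribed $v(x_0)$. For $x>x_0$ the function $M_+(x,\cdot)$ is again Herglotz, since it comes from the remaining part of the string. The reflected statement holds for $M_-$.

\medskip
Write $a=N[\{\kappa_n\},h_a]=e^{-i\alpha k}a_0$ with $\alpha\in\R$. Apply the first theorem with $\mathcal R=b/a$, $\zeta_n=\zeta(i\kappa_n)$ and $c_n=e^{-\phi_n-\alpha\kappa_n}$. The factorization of $f_0^\pm$ gives
\[
f_0^+=e^{ikx_0}N^+,\qquad e^{-i\alpha k}f_0^-=e^{-ikx_1}N^-,
\]
with canonical $N^\pm$ and real $x_0,x_1$. At $k=i/2$ the product of the left sides is $a(i/2)=1$, so $x_1=x_0$.

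Let $v_0=\omega(1+B_0/2)$. To a solution $(f_j)$ of the Jacobi equation assign the initial values
\[
f(x_0)=f_0,\qquad g(x_0)=z(\omega A_0f_1+v_0f_0)-\tfrac12f_0 .
\]
Take $f^+$ for $\psi$ and $e^{-i\alpha k}f^-$ for $\varphi$. These initial values are holomorphic in $k$, have Wronskian $2ika$, and satisfy (S1) and (S2). By the Jacobi equation at $j=0$,
\[
M_+(x_0,z)=v_0+\omega A_0\frac{f_1^+}{f_0^+},\qquad M_-(x_0,z)=v_0+\omega A_{-1}\frac{f^-_{-1}}{f_0^-}.
\]
Both are Herglotz and equal $v_0$ at $z=0$.

The second theorem gives pairs on the two half lines with $v(x_0)=v_0$ and no atom at $x_0$. Join them, and continue $\varphi,\psi$ by (\ref{sys}). Conditions (S1), (S2) hold at every $x$, because $T$ is real entire. By (\ref{mon}), each of $M_\pm$ stays Herglotz on the opposite half line. By (\ref{z0}), $M_\pm(x,0)=v(x)$. So we have a frame. It has $\Theta_\pm=1$ at $x_0$, and is canonical by Lemma \ref{L3}.

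For general data choose $b^l\in C_c^\infty(0,\infty)$ with $b^l\to b$ locally uniformly and $|b^l|\le|b|+1$. Keep the first $l$ of the $(\kappa_n,\phi_n)$, and take the canonical frames just constructed. Then $h_a^l\le h_a+\ln2$, and $a^l\to a=N[\{\kappa_n\},h_a]$ locally uniformly. The energies are bounded, by (\ref{H1}).

Along a subsequence, $u^l\to u$ weakly in $H^1$ and locally uniformly, and $\mu^l\to\mu$ vaguely. By lower semicontinuity $\upsilon=\mu-u_x^2dx\ge0$. Fix a point $x_0$ that is not an atom of $\mu$. By Lemma \ref{L2} and (\ref{loc}), the solutions and their quasi-derivatives are locally bounded in $(x,k)$, uniformly in $l$. We may thus assume that their values at $x_0$ converge locally uniformly in $k$.

For fixed $k$, the components $f^l$ are bounded in $H^1_{loc}$ and the $g^l$ in $BV_{loc}$. Along further subsequences $f^l$ converges locally uniformly, and $g^l$ converges pointwise and in $L^2_{loc}$. We can therefore pass to the limit in the integral form of (\ref{sys}) between any two non-atoms of $\mu$. By uniqueness for the initial value problem, $\varphi^l,\psi^l$ converge at every $x$ to solutions $\varphi,\psi$ for the pair $(u,\upsilon)$. The quasi-derivatives converge at the non-atoms.

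Condition (S1) passes to the limit. So does (F), first at the non-atoms and then everywhere by left continuity. By Lemma \ref{L1}(b), $\psi e^{-ikx}$ and $\varphi e^{ikx}$ are canonical for each $x$. In particular they have boundary values, and by (F) so do the quasi-derivatives.

It remains to check (S2). By (\ref{mod}) and Lemma \ref{L1}(b),(d), the boundary values of $\varphi^l(x,\cdot)$, $\psi^l(x,\cdot)$ and $a^l$ converge weakly in $L^2_{loc}(0,\infty)$. For $a^l$ the convergence is strong, since $|a^l|\to|a|$ locally uniformly. Hence $\varphi^l=a^l\overline{\psi^l}+b^l\psi^l$ passes to the limit, for almost every $k$ and all rational $x$. By continuity it holds for all $x$. The limit is a canonical frame with data $\mathcal S$, and (i) is proved.

\section{Uniqueness of the reconstruction}

Let two pairs, labelled $1$ and $2$, have the same admissible data. By Lemmas \ref{L4} and \ref{L5} they are canonical frames with the same $a$. Fix $x$ and put
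\[
F=\frac{i\varphi_1\psi_2}{2ka},\qquad\tilde F=\frac{i\varphi_2\psi_1}{2ka},\qquad\text{so that}\quad F\tilde F=G_1G_2 .
\]

We first show that $\psi=\psi_j$ is square integrable near $k=0$. By (\ref{mod}), $\varphi/a$ and $\psi/a$ are. Then (\ref{adm}) and (S2) show that $k\psi$ and
\[
\psi-\bar\psi=(a+b)\frac\psi a-\frac\varphi a
\]
are square integrable on some interval $(-\delta,\delta)$. The function $\Gamma(k)=\frac1\pi\int_{-\delta}^\delta\Im\psi(p)\,(p-k)^{-1}dp$ lies in $H^2$. By Lemma \ref{L1}(a), $k(\psi-\Gamma)$ attains real boundary values in $L^2_{loc}(-\delta,\delta)$, so it continues holomorphically across this interval. It is odd, because $\psi-\Gamma$ takes conjugate values at $k$ and $-\bar k$. Hence $\psi-\Gamma$ is bounded near $0$, which proves the claim. By Lemma \ref{L1}(a), $kF$ and $k\tilde F$ now attain their boundary values in $L^1_{loc}(\R)$.

For $k>0$, (S2) gives
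\[
2k\Im F=2k\Im\tilde F=Q_{12},\qquad Q_{ij}=\Re\Big(\bar\psi_i\psi_j+\frac ba\psi_i\psi_j\Big).
\]
This real bilinear form is positive definite, since $|b/a|<1$.

At $z_n=z(i\kappa_n)$, the principal part of $G_j$ is $r_n\psi_j(x,i\kappa_n)^2/(1-z/z_n)$. Here $r_n$ is $b_n$ times a factor that depends only on $a$. By (\ref{rep}), $r_n>0$. This fixes the sign of $b_n$, so $b_n$ and $r_n$ are the same for both pairs.

Let $\nu_{ij}$ be the measure in $s=1/z$ which has density $Q_{ij}\,dk/\pi(k^2+\frac14)$ on $(0,4\omega)$ and masses $r_n\psi_i\psi_j$ at the points $1/z_n$. With $e_j=\sigma_j(\{0\})$ we have
\begin{equation}\label{mass}
\nu_{jj}(\R)\le1-e_j,\qquad|\nu_{12}|\le\tfrac12(\nu_{11}+\nu_{22}).
\end{equation}
Put
\[
K(z)=\int\frac{d\nu_{12}(s)}{1-zs},\qquad Y=F-K,\qquad\tilde Y=\tilde F-K .
\]
The poles cancel in $Y$ and $\tilde Y$. The continuous part of $K$ is $\frac1\pi\int_0^\infty Q_{12}(p)(p^2-k^2)^{-1}dp$. Its contribution to $\Im(2kK)$ is the Poisson integral of $Q_{12}(|p|)$. So $\Im(kY)$ tends to zero in $L^1_{loc}$ at the real axis, and $kY$ extends to an entire function of $k$. This function is odd, by the same symmetry as above. Thus $Y$ is entire in $z$, and so is $\tilde Y$. Moreover
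\[
Y(0)=\tilde Y(0)=c:=1-\nu_{12}(\R).
\]

By (\ref{adm}), domination and (\ref{mod}), all canonical functions involved have $\|Z,h\|_2<\infty$. Each of $|K|$, $|G_1|$, $|G_2|$ is at most $|z|/|\Im z|$. Lemma \ref{L1}(c) and the subharmonicity of $\ln^+|Y|$ give $\ln^+|Y|=o(|k|^2)$, and the same for $\tilde Y$. So both have zero exponential type in $z$. From $F\tilde F=G_1G_2$ we also get $\min(|Y|,|\tilde Y|)\le2|z|/|\Im z|$.

De Branges' lemma \cite[Lemma 8]{dB} states: if two entire functions of zero exponential type satisfy $\min(|Y_1|,|Y_2|)\le1/|\Im z|$, then one of them vanishes identically. It applies to suitable multiples of $(Y-c)/z$ and $(\tilde Y-c)/z$. By symmetry we may assume $Y\equiv c$.

As $z\to\pm i\infty$, we have $K\to0$ and $G_j\to e_j$. If $c\ne0$, then $\tilde Y=G_1G_2/F-K\to e_1e_2/c$. A function of zero type that is bounded on a line is constant, so $c^2=e_1e_2$. Whether or not $c=0$, we obtain $2c\le e_1+e_2$. By (\ref{mass}),
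\[
(\nu_{11}-2\nu_{12}+\nu_{22})(\R)\le2c-e_1-e_2\le0 .
\]
The measure on the left is nonnegative, and its density is the positive definite form evaluated at $\psi_1-\psi_2$. So $\psi_1=\psi_2$ for almost every $k>0$, and hence for all $k$.

This holds for every $x$. The first order of (\ref{logd}) then shows that $u+u_x$ is the same for both pairs, so $u_1=u_2$. The spectral equation then gives $\upsilon_1=\upsilon_2$.

Finally, $T_{12}(x,y;z)=(\psi(x)\varphi(y)-\varphi(x)\psi(y))/2ika$ has zero type by Lemma \ref{L1}(c). The Krein-de Branges formula \cite[Theorem 39]{dB} gives the exponential type of a canonical system with Hamiltonian $\mathcal H$ as $\int\sqrt{\det\mathcal H}$. For (\ref{lin}) this equals $|\int_y^x(d\upsilon_{ac}/dx')^{1/2}dx'|$. Hence $\upsilon_{ac}=0$, and (ii) is proved.

\section{Time evolution of the scattering data}

Holden and Raynaud \cite{HR} construct the conservative flow of (\ref{CH}) on the pairs of finite energy with singular $\upsilon$. It is described by functions $y,U,r,P$ of $(\xi,t)$. The map $y(\cdot,t)$ is nondecreasing and onto, $u(y,t)=U$, and $\mu$ is the image of $r\,d\xi$ under $y$. The functions $y,U,P$ are Lipschitz in $\xi$, and $U,P$ depend continuously on $t$ in $H^1(\R)$. With $E=U^2+2\omega U-P$,
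\begin{equation}\label{lag}
y_t=U,\qquad P_\xi=-U_ty_\xi,\qquad U_{\xi t}=\tfrac12r+Ey_\xi,\qquad r_t=2EU_\xi .
\end{equation}
(The energy density used in \cite{HR} is $r+U^2y_\xi$.)

In these variables (\ref{sys}) becomes $\Psi_\xi=\mathcal A\Psi$, where $(f,g)^T(x)=\Psi(\min y^{-1}(x))$. We pair it with the equation $\Psi_t=\mathcal B\Psi$. The matrices are
\[
\mathcal A=\begin{pmatrix}zU_\xi&y_\xi\\(\frac14-z(U+\omega))y_\xi-z^2r&-zU_\xi\end{pmatrix},\qquad
\mathcal B=\begin{pmatrix}0&-\frac1{2z}\\-\frac1{8z}+\frac{U+\omega}2-zE&0\end{pmatrix}.
\]
Substituting (\ref{lag}) gives $\mathcal A_t-\mathcal B_\xi+[\mathcal A,\mathcal B]=0$. So $\Psi_\xi-\mathcal A\Psi$ solves the time equation whenever $\Psi$ does. For $z\neq0$, the propagator $\mathcal U(\xi,t)$ of the time equation therefore maps solutions of (\ref{sys}) at time $0$ to solutions at time $t$.

Start from a pair in $\mathcal P$ and define, as vectors,
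\[
\psi(t)=e^{ikt/2z}\,\mathcal U\psi(0),\qquad\varphi(t)=e^{-ikt/2z}\,\mathcal U\varphi(0).
\]
As $|\xi|\to\infty$ we have $y(\xi,t)-y(\xi,0)\to0$. Also $\mathcal B$ tends to a matrix with eigenvectors $(1,\pm ik)^T$ and eigenvalues $\mp ik/2z$. Hence (\ref{asy}) holds at time $t$, locally uniformly for $k\ne i/2$.

The singularity at $i/2$ is removable. Let $\psi_L$ be the solution at time $t$ with value $e^{ikL}(1,ik)$ at $x=L$. It is holomorphic in $\Im k>0$, and
\[
2ika\,\psi_L=W(\varphi,\psi_L)\,\psi+W(\psi_L,\psi)\,\varphi .
\]
By (\ref{asy}), $\psi_L\to\psi$ as $L\to\infty$, uniformly on small circles about $i/2$. So $\psi$ is holomorphic at $i/2$, and likewise $\varphi$. The maximum principle extends (J) to a neighbourhood of this point.

The matrix $\mathcal U$ has determinant $1$ and is real for real $z$. Therefore (S1) and (S2) hold at time $t$ with the same $a$ and with
\[
b(k,t)=b(k,0)e^{-ikt/z},\qquad b_n(t)=b_n(0)e^{\kappa_nt/z_n}.
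\]
This is (\ref{flow}). Since $kb$ is bounded near $0$, so is $b(k,t)-b(k,0)$. The data thus remain admissible, and (iv) is proved.

\section{Poisson brackets for momenta of arbitrary sign}

We first prove (iii). For such $m$, the solution $\varphi$ is given by the Volterra equation
\[
\varphi(x,k)=e^{-ikx}+\lambda\int_{-\infty}^x\frac{\sin k(x-y)}k\,\varphi(y,k)\,dm(y),
\]
and $\psi$ by its mirror image. The standard iteration \cite{DT} shows that both are holomorphic for $\Im k>0$, are continuous up to the real axis, and satisfy (J) and (S2). It gives $|\varphi e^{ikx}|\le\exp(|\lambda|\,\|m\|/|k|)$, and $|\varphi e^{ikx}|\le C(1+|x|)$ for $|k|\le1$. Moreover
\[
a=1-\frac\lambda{2ik}\int e^{iky}\varphi\,dm,\qquad b=\frac\lambda{2ik}\int e^{-iky}\varphi\,dm,\qquad a+b=1-\lambda\int\frac{\sin ky}k\,\varphi\,dm .
\]
So $b$ is continuous on $(0,\infty)$, the functions $ka$ and $a+b$ are bounded near $0$, and $\ln|a|\le C|k|$ for $|k|\ge1$.

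At a zero of $a$ we have $\int(|\varphi_x|^2+\frac14|\varphi|^2)dx=-\lambda\int|\varphi|^2q$. Hence $\lambda=\lambda_n$ is real and nonzero, and $I_n=\int\varphi^2q\ne0$. The function $\chi=\partial_\lambda\varphi-b_n\partial_\lambda\psi$ solves (\ref{SP}) at $\lambda_n$. From $\partial_xW(f,\partial_\lambda f)=qf^2$ we get
\begin{equation}\label{chi}
W(\varphi,\chi)=I_n,\qquad\partial_\lambda W(\varphi,\psi)=-I_n/b_n .
\end{equation}
The zeros are therefore simple.

Distinct eigenfunctions are orthogonal for both forms $\int(f_x^2+\frac14f^2)dx$ and $\int f^2q$. So the form $\int f_x^2dx-\frac1{4\omega}\int f^2dm$ is negative on the span of those with $\kappa_n<\frac12$. By Bargmann's bound there are finitely many of them. Carleman's formula \cite{L} and $\ln|a|\le C|k|$ give $\sum_{1<\kappa_n<r}\kappa_n^{-1}=O(\ln r)$, so $\sum\kappa_n^{-2}<\infty$. The data are admissible, which proves (iii).

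Now let $m$ be a Schwartz function. Variation of constants gives, as in \cite{CI},
\begin{equation}\label{var}
\frac{\delta a}{\delta m}=i\ell\,\varphi\psi,\qquad\frac{\delta b}{\delta m}=-i\ell\,\varphi\bar\psi,\qquad\ell=\frac\lambda{2k}.
\end{equation}
At fixed $\lambda=\lambda_n$ it gives
\[
(\delta\varphi-b_n\delta\psi)(y)=\frac{\lambda_n}{I_n}\int\big(\varphi(x)\chi(y)-\chi(x)\varphi(y)\big)\varphi(x)\,\delta m(x)\,dx .
\]
Insert this in $\psi\,\delta b_n=\delta\varphi-b_n\delta\psi+\chi\,\delta\lambda_n$ and compare the coefficients of $\varphi$ and $\chi$. The result is
\begin{equation}\label{vard}
\frac{\delta\rho_n}{\delta m}=\frac{\varphi^2}{\lambda_nI_n},\qquad\frac{\delta\phi_n}{\delta m}=\frac{\lambda_n\varphi\chi}{I_n}.
\end{equation}
By (\ref{PB}) and (\ref{chi}), $\{\phi_n,\rho_n\}=I_n^{-2}\,W(\varphi,\chi)\int q\varphi^2dx=1$.

Each gradient $X$ of $\ln|a|$, $\phi$, $\rho_n$ or $\phi_n$ is a combination of products of solutions. It therefore satisfies $X'''-X'=2\lambda(2qX'+q'X)$. For two such gradients, with spectral parameters $k_1,k_2$,
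\begin{equation}\label{conc}
2\big(\lambda(k_2)-\lambda(k_1)\big)\,q\,(X_1X_2'-X_2X_1')=\Omega',
\end{equation}
\[
\Omega=X_1X_2''-X_1'X_2'+X_1''X_2-X_1X_2-2\big(\lambda(k_1)+\lambda(k_2)\big)qX_1X_2 .
\]
As $x\to\pm\infty$ we have $X=c^\pm+2\Re(d^\pm e^{2ikx})$, up to a remainder that decays rapidly with all its derivatives in $x$ and real $k>0$. By (\ref{var}) and (\ref{vard}) the coefficients are
\[
\begin{array}{c|ccc}
&c^\pm&d^+&d^-\\\hline
\ln|a(k)|&0&i\ell b/2a&i\ell b/2\bar a\\
\phi(k)&\mp\ell&-\ell\bar a/2\bar b&-\ell a/2\bar b\\
\rho_n&0&0&0\\
\phi_n&\pm\lambda_n/2\kappa_n&0&0
\end{array}
\]
After integration against test functions, the gradients are bounded and have integrable derivatives. The integrals (\ref{PB}) thus converge absolutely. By (\ref{conc}), each bracket is the limit of $\omega[\Omega]_{-L}^L/2(k_2^2-k_1^2)$ as $L\to\infty$, in the sense of distributions.

The constant terms of $\Omega$ cancel, because $c_1^+c_2^+=c_1^-c_2^-$ in all cases. The terms with $e^{\pm2ik_jx}$ or $e^{\pm2i(k_1+k_2)x}$ carry a factor $k_1-k_2$, and they vanish in the limit by the Riemann-Lebesgue lemma. This shows that all brackets involving a discrete variable are zero, except $\{\phi_n,\rho_n\}$.

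For two continuous variables, $d_1^+\overline{d_2^+}=d_1^-\overline{d_2^-}$ on the diagonal $k_1=k_2$. So both $[\Omega]_{-L}^L$ and its leading part vanish there. The remainder is then divisible by $k_1-k_2$, and the quotient tends to zero. What is left is
\[
\lim_{L\to\infty}2\omega\,\frac{k_1+k_2}{k_1-k_2}\,\Re\Big(d_1^+\overline{d_2^+}e^{2i(k_1-k_2)L}-d_1^-\overline{d_2^-}e^{-2i(k_1-k_2)L}\Big),
\]
which equals $-8\pi\omega k_1\Im(d_1^+\overline{d_2^+})\,\delta(k_1-k_2)$. This vanishes for two variables of the same kind. For $\phi$ and $\ln|a|$ we have $d_1^+\overline{d_2^+}=i\ell^2/4$ on the diagonal, so
\[
\{\phi(k_1),\ln|a(k_2)|\}=-\frac{\pi\omega\lambda^2}{2k_1}\,\delta(k_1-k_2).
\]
With (\ref{AA}) this gives (\ref{can}) and completes the proof of the Theorem.

\section{Conclusions}

The variables (\ref{AA}) are global coordinates on a phase space $\mathcal P$ which contains every Schwartz momentum and is invariant under the conservative flow. For initial data in $\mathcal P$, the conservative solution at any time, before or after breaking, is the unique pair with the data (\ref{flow}).

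Leaving the smooth class is unavoidable if the coordinates are to vary freely. A Schwartz momentum has either no $\kappa_n>\frac12$ or infinitely many \cite{C01}, whereas every finite number occurs in $\mathcal P$.

Three questions are not settled here. The existence statement (i) does not use (\ref{adm}), but we have not decided uniqueness without it. The space $\mathcal P$ is characterized by its scattering data, and (iii) is only a sufficient condition in terms of $u$. Finally, the brackets were computed for test functions supported away from $k=0$, so the question raised in \cite{CI} about modifying (\ref{PB}) at that point remains.

\end{document}
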